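\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bk}{\Bbbk}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}
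\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Graded nilpotent orbits and rational singularities]{Nilpotent orbits of graded Lie algebras and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nilpotent orbit, grading, symmetric pair, rational singularities, tilting bundle}
\subjclass[2020]{17B08, 17B70, 14B05, 14F17, 14L30}

\begin{abstract}
Let $\g=\bigoplus\g_j$ be a complex semisimple Lie algebra with a $\BZ$-grading or a periodic grading,
and let $e\in\g_1$ be nilpotent. We prove that the normalisation of $\ov{G_0{\cdot}e}$ has rational
singularities for all $\BZ$-gradings and for all periodic gradings of the classical Lie algebras
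(triality excepted). This covers every nilpotent orbit of every classical symmetric pair. For the
remaining gradings we prove the same if $e$ is even or if its orbit is open in the null-cone, which leaves
finitely many orbits undecided. These results extend the theorem of Hinich and Panyushev from the
adjoint representation to graded Lie algebras. We use the mixed grading attached to $e$ and a vanishing
theorem for fixed point subvarieties of $T^*(G/Q)$. As an application, we obtain the graded
$G_0$-module of regular functions on the normalisation.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g=\bigoplus_j\g_j$ be a complex semisimple Lie algebra graded by $\BZ$ or $\BZ_m$, and let $G_0$ be the
connected subgroup of the adjoint group $G$ that corresponds to $\g_0$. The $G_0$-modules $\g_1$ include the
isotropy representations of symmetric spaces and the prehomogeneous spaces of parabolic type. By Vinberg's
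theory~\cite{vi76,vi79}, there are finitely many nilpotent $G_0$-orbits in $\g_1$, and they are classified.
Much less is known about their closures $X_e=\ov{G_0{\cdot}e}$. Two basic questions are:

(a) \quad what are the singularities of $X_e$ and of its normalisation $\wt X_e$?

(b) \quad what is the graded $G_0$-module $\BC[\wt X_e]$?
\\
For $m=1$, i.e., for the adjoint representation, Hinich~\cite{hi} and Panyushev~\cite{p91} proved that $\wt X_e$
has rational singularities. The answer to (b) then follows from Bott's theorem. Their argument rests on the
symplectic volume form of the orbit, and a $G_0$-orbit in $\g_1$ has in general no such form. Rationality is
known for the inner gradings of $\mathfrak{sl}_n$, where one meets the singularities of finite or affine Schubert
varieties~\cite{adk,lu}, and for the orbits obtained by collapsing a completely reducible bundle~\cite{ke}.
Kra\'skiewicz and Weyman examined, case by case, the irreducible modules $\g_1$ arising from $\BZ$-gradings of
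$\mathbf G_2,\mathbf F_4,\mathbf E_6$, and $\mathbf E_7$~\cite{kw}. The passage to the normalisation is
necessary, because $X_e$ is often not normal~\cite{oh}.

In this article, we prove that {\it $\wt X_e$ has rational singularities} in each of the following cases:
\begin{itemize}
\item[\sf (I)] the grading is a $\BZ$-grading; here $\g$ and $e$ are arbitrary (Theorem~\ref{thm:Z});
\item[\sf (II)] the grading is periodic and $\g$ is $\mathfrak{sl}_n$, $\mathfrak{so}_n$, or $\mathfrak{sp}_{2n}$,
the triality gradings of $\mathfrak{so}_8$ being excluded; here $e$ is arbitrary (Theorem~\ref{thm:class});
\item[\sf (III)] the grading is periodic, $\g$ is arbitrary, and either $e$ is even or $X_e$ is an irreducible
component of the null-cone of $\g_1$ (Theorem~\ref{thm:pol}).
\end{itemize}
Thus $\wt X_e$ is Cohen--Macaulay in all these cases. We expect that no restriction is needed. What we do
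{\bf not} settle is a finite set of non-even orbits for periodic gradings of the exceptional algebras and
triality gradings of $\mathfrak{so}_8$, see Remark~\ref{rmk:open}. In Section~\ref{sect:appl}, we answer (b)
in cases {\sf (I)}--{\sf (III)} and give a normality criterion. We also deduce that the normalisations of the
$O_n$-orbit closures in the flag variety of $GL_n$ have rational singularities.

Our starting point is the use of {\it mixed gradings\/} in~\cite{p21}: one refines the given grading by the
eigenvalues of a characteristic of $e$. In that paper $e$ lies in $\g_0$, whereas here $e\in\g_1$. The mixed
grading yields a resolution $Y_e\to\wt X_e$, and one has to prove that $H^q(Y_e,\co)=0$ for $q>0$. We
relate $Y_e$ to the fixed points of an automorphism $\tau$ of a cotangent bundle $T^*M$, where $M$ is a
flag variety and $\tau$ rescales the symplectic form. For $\BZ$-gradings and for even elements, $M$ is a flag
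variety of $G$, see Section~\ref{sect:pol}. For the classical algebras, we have to pass to a larger group
and a grading of larger period, see Section~\ref{sect:class}. The required vanishing,
\[
   H^q\bigl((T^*M)^\tau,\Omega^p\bigr)=0\quad\text{for } q>p,
\]
is proved in Section~\ref{sect:van}.

That proof uses the tilting bundles on $T^*M$ discovered by Bezrukavnikov, Mirkovi\'c, and
Rumynin~\cite{bmr,bm} and by Kaledin~\cite{ka}. The idea of bounding a twisted trace by means of such a bundle
is not new. Propp~\cite{pr} uses it to show that the coherent Springer sheaf and its parabolic analogues are
concentrated in degree zero, and for inner automorphisms our Theorem~\ref{thm:van} may be regarded as a fibrewise
form of his result. If $\tau$ is a dilation, one recovers Broer's vanishing theorem~\cite{br97}. We give
a full proof, since outer automorphisms are essential for us. The new points are the link with the
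resolutions $Y_e$ and the resulting theorems on orbit closures.

\underline{Main notation}. The ground field is $\BC$, except in Section~\ref{sect:van}. If
$P\subset H$ are algebraic groups and $W$ is a $P$-variety, then $H\times_PW$ is the associated fibre bundle over
$H/P$. A sheaf is {\it acyclic\/} if its cohomology vanishes in positive degrees. We write $A^\times$ for the
group of units of an algebra $A$. Pull-backs of a line bundle are denoted by the same letter as the bundle.

\section{Preliminaries on graded nilpotent orbits and tilting bundles}
\label{sect:prelim}

Let $G$ be a connected reductive group, $\sigma$ an automorphism of $G$ of finite order, and $\zeta$ a root of
unity. Set
\[
   \g_j=\{x\in\g\mid\sigma(x)=\zeta^jx\},
\]
and let $G_0$ be the identity component of $G^\sigma$. If $\sigma$ and $\zeta$ have the same order $m$, this is a
$\BZ_m$-grading of $\g$. A $\BZ$-grading of a semisimple algebra $\g$ is the eigenspace decomposition of $\ad z$ for some
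$z\in\g_0$. Reducing it modulo a large $m$ does not change $G_0$ and $\g_1$, so it fits in the same setting.

Let $Q\subset G$ be a $\sigma$-stable parabolic subgroup and $\ut$ the nilradical of its Lie algebra. Then
$Q_0=Q\cap G_0$ is parabolic in $G_0$. We put $\ut_1=\ut\cap\g_1$ and
\[
    Y(Q)=G_0\times_{Q_0}\ut_1 .
\]
The natural map $Y(Q)\to\g_1$ is projective. Its image $G_0{\cdot}\ut_1$ is irreducible and consists of nilpotent
elements, hence it is the closure of an orbit. If $y\in\g_0$ is semisimple and $\ad y$ has rational eigenvalues,
then the non-negative eigenspaces of $\ad y$ span the Lie algebra of a $\sigma$-stable parabolic subgroup $Q(y)$.

A nonzero nilpotent $e\in\g_1$ belongs to an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ with $h\in\g_0$ and
$f\in\g_{-1}$~\cite{vi79}. The {\it mixed grading\/} attached to $e$ is given by the spaces
\[
    \g_j(i)=\{x\in\g_j\mid [h,x]=ix\},\qquad i\in\BZ .
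\]
The element $e$ is {\it even\/} if $\ad h$ has only even eigenvalues on $\g$. Set
\[
    P_0=Q(h)\cap G_0,\qquad W_e=\bigoplus_{i\ge2}\g_1(i),\qquad Y_e=G_0\times_{P_0}W_e .
\]

\begin{lm}\label{lm:res}
The natural map $Y_e\to\wt X_e$ is a resolution of singularities. Therefore $\wt X_e$ has rational singularities if
and only if $\co_{Y_e}$ is acyclic.
\end{lm}
\begin{proof}
The maps $\ad e:\g_0(i)\to\g_1(i+2)$ are onto for $i\ge0$, so $P_0{\cdot}e$ is dense in $W_e$. The centraliser of
$e$ in $G$ lies in $Q(h)$, hence its centraliser in $G_0$ lies in $P_0$. Thus the projective map $Y_e\to X_e$ is
birational. It factors through $\wt X_e$, which is affine.
\end{proof}

\begin{ex}\label{ex:sl3}
For the symmetric pair $(\mathfrak{sl}_3,\mathfrak{so}_3)$, the module $\g_1$ is the space of binary quartics. If $e$
is regular, then $X_e$ consists of the quartics with a root of multiplicity at least three, and $Y_e$ is the total
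space of $\co(-3)^{\oplus2}$ over $\mathbb P^1$. The space of fibrewise linear functions on $Y_e$ has dimension $8>5$,
so $X_e$ is not normal. The canonical bundle of $Y_e$ has degree $4$ on the zero section, so $\wt X_e$ is not a
canonical Gorenstein singularity. For the adjoint representation, it always is.
\end{ex}

We recall some standard facts on derived categories, see~\cite{bvdb,vdb}. Let $S$ be a scheme projective over a
noetherian ring. A vector bundle $\cE$ on $S$ is a {\it generator\/} if $R\Hom(\cE,\cF)\ne0$ for every nonzero $\cF$ in
the derived category of quasi-coherent sheaves. Equivalently, every perfect complex can be built from $\cE$
by shifts, cones, and direct summands. Hence $\cE^*$ is then a generator, too. A generator is {\it tilting\/} if
$\cE^*\otimes\cE$ is acyclic. In that case $R\Hom(\cE,-)$ is an equivalence with the derived category of
$\End(\cE)$-modules. We use the following two facts.
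\begin{itemize}
\item[\sf (i)] If $\cE$ is tilting, $\cF$ is coherent, and $\cE^*\otimes\cF$ is acyclic, then $\cF$ has a left
resolution by finite direct sums of copies of $\cE$. It comes from a free resolution of the module $\Hom(\cE,\cF)$.
\item[\sf (ii)] A complex of acyclic coherent sheaves placed in degrees $\le0$ has no hypercohomology in positive
degrees. This holds because $S$ has finite cohomological dimension.
\end{itemize}

\section{Fixed points in the cotangent bundle of a flag variety}
\label{sect:van}

\begin{thm}\label{thm:van}
Let $M=G/Q$ be a flag variety, $\sigma$ an automorphism of $M$ of finite order, and $c$ a root of unity. Let $\tau$ be the
automorphism of $X=T^*M$ obtained by composing the lift of $\sigma$ with the dilation of the fibres by $c$.
If $\cL$ is a globally generated line bundle on $M$, then
\[
    H^q(X^\tau,\Omega^p_{X^\tau}\otimes\cL)=0\quad\text{for all } q>p .
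\]
\end{thm}

We need the twisted form of the Hochschild--Kostant--Rosenberg theorem, cf.~\cite{ach}.

\begin{lm}\label{lm:hkr}
Let $X$ be a smooth variety over an algebraically closed field, and let $\tau$ be an automorphism of $X$ of finite
order. Assume that this order and $(\dim X)!$ are invertible in the field. Let $\iota:X^\tau\to X$ be the inclusion,
$\gamma=(1,\tau):X\to X\times X$ the graph, and $\co_\Delta$ the structure sheaf of the diagonal. Then
\[
    L\gamma^*\co_\Delta\simeq\bigoplus_p\iota_*\Omega^p_{X^\tau}[p].
\]
\end{lm}
\begin{proof}
Write $\delta$ for the diagonal embedding. By~\cite{ye}, $L\delta^*\co_\Delta\simeq\bigoplus_p\Omega^p_X[p]$.
Since $\gamma\iota=\delta\iota$, we obtain a morphism
\[
   L\iota^*L\gamma^*\co_\Delta\simeq\bigoplus_p\iota^*\Omega^p_X[p]\longrightarrow\bigoplus_p\Omega^p_{X^\tau}[p],
\]
and hence, by adjunction, a morphism between the two complexes of the lemma. Both are supported on $X^\tau$.

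At a fixed point, choose formal coordinates with $\tau^*x_i=c_ix_i$. Then $L\gamma^*\co_\Delta$ is the Koszul complex of the
functions $(1-c_i)x_i$, with exterior generators $dx_i$. Its cohomology is the exterior algebra over $\co_{X^\tau}$ on
those $dx_i$ for which $c_i=1$. Our morphism identifies this algebra with $\bigoplus_p\Omega^p_{X^\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
Let $n=\dim M$, and fix a very ample line bundle $\co(1)$ on $M$.

{\sf (1)} {\it Reduction to positive characteristic.} We start with two facts over $\BC$. The first is a
consequence of the Grauert--Riemenschneider theorem, see~\cite{br93}:
\begin{equation}\label{eq:gr}
    \mathcal S^dT_M\otimes\cL^k\ \text{ is acyclic for all } d,k\ge0 .
\end{equation}
The second concerns the sheaf $\cD$ of differential operators on $M$:
\begin{equation}\label{eq:bb}
   \cD\otimes\co(-j)\ \text{ is a direct summand of a free $\cD$-module of finite rank},\quad 0\le j\le n .
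\end{equation}
Indeed, by the Beilinson--Bernstein theorem~\cite{bb}, this module is a quotient of some $\cD^N$. If $\mathcal K$
is the kernel, then $\Ext^1_\cD(\cD\otimes\co(-j),\mathcal K)=H^1(M,\co(j)\otimes\mathcal K)$. This group vanishes by the same
theorem, applied to the dominant twist $\co(j)$.

Spread out all the data, including the splittings in~\eqref{eq:bb}, over a finitely generated subring
$\Lambda\subset\BC$. Here $\cD$ is spread out as the sheaf of crystalline differential operators. We may assume that $(2n)!$ and
the orders of $\sigma$ and $c$ are invertible in $\Lambda$, and that $T_M$ and $\cL$ remain globally generated. Then the
relative spectrum of $\bigoplus_{d,k}\mathcal S^dT_M\otimes\cL^k$ is projective over a finitely generated
$\Lambda$-algebra, and the cohomology groups of its structure sheaf are finite modules over this algebra. Hence,
after localising $\Lambda$, the whole of~\eqref{eq:gr} holds over $\Lambda$. By flatness, it holds in every fibre.

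The group in the theorem is graded by the dilations. Each graded piece is a cohomology group of a vector bundle on the
projective scheme $M^\sigma$. By semicontinuity, it is enough to prove the theorem in one closed fibre. So we now work
over an algebraically closed field $\bk$ of characteristic $\ell>2n$, where \eqref{eq:gr} and \eqref{eq:bb} hold.

Let $F:M\to M^{(1)}$ be the relative Frobenius morphism. The twist $M^{(1)}$ differs from $M$ by an automorphism of
$\bk$. We may therefore prove the theorem for $X=T^*M^{(1)}$, keeping the letters $\sigma,c,\tau,\cL$ for the twisted data.
By~\cite[\S\,2.2]{bmr}, $F_*\cD$ is the direct image of an Azumaya algebra $\cA$ on $X$, and the restriction of $\cA$ to the
zero section is $\sEnd(F_*\co_M)$. The order filtration of $\cD$ and~\eqref{eq:gr}, with $k=0$ and $k=\ell$, show that
\begin{equation}\label{eq:A}
    \cA\ \text{ and }\ \cA\otimes\cL\ \text{ are acyclic}.
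\end{equation}

{\sf (2)} {\it A $\sigma$-invariant tilting bundle.} The ring $R=H^0(X,\co)$ is graded and finitely generated, and $X$
is projective over $R$. Let $\mathfrak m$ be the ideal of elements of positive degree, $\hat R$ the $\mathfrak m$-adic
completion, and $\hat X=X\times_{\Spec R}\Spec\hat R$. As $T_M$ is globally generated, $\cI=\mathfrak m\co_X$ is the ideal of the
zero section, and $\cI^d/\cI^{d+1}=\mathcal S^dT_{M^{(1)}}$.

We extend the splitting module $F_*\co_M$ of $\cA$ to the successive infinitesimal neighbourhoods of the zero section.
At the $d$-th step, extensions exist locally and are locally isomorphic, and the sheaf of their automorphisms is
$1+\cI^d/\cI^{d+1}$. By~\eqref{eq:gr}, this sheaf has no $H^2$ and no $H^1$. So an extension exists and is unique up to
isomorphism. By Grothendieck's existence theorem, we obtain a vector bundle $\cM$ on $\hat X$ with
$\cA|_{\hat X}\simeq\sEnd(\cM)$. It is the only splitting module that extends $F_*\co_M$. The automorphism $\sigma$ acts on
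$\cA$ and on its module $F_*\co_M$. By uniqueness, $\sigma^*\cM\simeq\cM$.

Put $\cE=\cM^*$. By~\eqref{eq:A} and flat base change, $\cE^*\otimes\cE$ and $\cE^*\otimes\cE\otimes\cL$ are acyclic.
To see that $\cE$ is a generator, suppose that $R\Gamma(\hat X,\cM\otimes\cF)=0$. The direct image of $\cM\otimes\cF$
under the affine morphism $\hat X\to X$ can be viewed as a complex $\mathcal G$ of $\cD$-modules on $M$, and
$R\Gamma(M,\mathcal G)=0$. By~\eqref{eq:bb}, $R\Gamma(M,\co(j)\otimes\mathcal G)=0$ for $0\le j\le n$. Since
$\bigoplus_{j=0}^n\co(-j)$ is a generator on $M$~\cite{or}, we get $\mathcal G=0$, and hence $\cF=0$. Thus $\cE$ is tilting and
$\sigma^*\cE\simeq\cE$.

{\sf (3)} {\it The bundle $\cE^*\otimes\tau^*\cE\otimes\cL$ is acyclic.} Call a vector bundle $\cF$ on $\hat X$ {\it regular\/} if
$\cE^*\otimes\cF$ is acyclic. Let $\Phi$ be the pull-back by an automorphism of $\hat X$, or the tensor product with a line
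bundle. By facts {\sf (i)} and {\sf (ii)} of Section~\ref{sect:prelim}, if $\Phi(\cE)$ is regular, then $\Phi$ takes regular
bundles to regular bundles. This applies to the tensor product with $\cL$. As $\tau^*\cE\simeq c^*\cE$, it remains to
prove that $b^*\cE$ is regular for every dilation $b\in\bk^\times$. The set of such $b$ is closed under multiplication, so it
suffices to show that its complement in $\bk^\times$ is finite.

Let $S$ be the $\mathfrak m$-adic completion of $R[t^{\pm1}]$, and $X_S=X\times_{\Spec R}\Spec S$. The projection and the
action of dilations give two morphisms $\mathrm{pr},\mathrm{act}:X_S\to\hat X$. Put
$\cV=\mathrm{pr}^*\cE^*\otimes\mathrm{act}^*\cE$. The groups $H^i=H^i(X_S,\cV)$ are finite $S$-modules. For each $b\in\bk^\times$,
multiplication by $t-b$ on $\cV$ yields an exact sequence
\[
    H^i\xrightarrow{\ t-b\ }H^i\longrightarrow H^i(\hat X,\cE^*\otimes b^*\cE)\longrightarrow H^{i+1}.
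\]
Take $b=1$. By Nakayama's lemma, the point $(\mathfrak m,t-1)$ is outside the support of $H^i$ for $i>0$. Hence these
supports meet $\Spec(S/\mathfrak mS)=\Spec\bk[t^{\pm1}]$ in a finite set. If $b$ is not in this set, we localise the sequence at
$(\mathfrak m,t-b)$. This does not change the third term, which is a module over the local ring $S/(t-b)=\hat R$. So that term
vanishes for $i>0$, as required.

{\sf (4)} {\it Resolving the diagonal.} Let $\cX$ be the base change of $X\times X$ to the completion of $R\otimes R$ at its
homogeneous maximal ideal. It has two projections to $\hat X$, and its diagonal is $\hat X$. We claim that
$\cN=\cE^*\boxtimes\cE$ is tilting on $\cX$. The sheaf $\cN^*\otimes\cN$ is the pull-back of $\cA\boxtimes\cA$, so it is acyclic
by~\eqref{eq:A} and the K\"unneth formula. Next, $\cE^*$ and $\cE$ are generators, so all the line bundles
$\co(i)\boxtimes\co(j)$ can be built from $\cN$. These line bundles generate, because $\cX$ is affine over
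$M^{(1)}\times M^{(1)}$. This proves the claim.

The sheaf $\cN^*\otimes\co_\Delta$ is the direct image of $\cE\otimes\cE^*$, hence it is acyclic. By fact {\sf (i)},
$\co_\Delta$ has a left resolution by sums of copies of $\cN$. Pull this resolution back along
$\gamma=(1,\tau):\hat X\to\cX$ and tensor with $\cL$. Then $L\gamma^*\co_\Delta\otimes\cL$ is represented by a complex in
degrees $\le0$ whose terms are sums of copies of $\cE^*\otimes\tau^*\cE\otimes\cL$. By step {\sf (3)} and fact {\sf (ii)}, it has
no hypercohomology in positive degrees. On the other hand, by Lemma~\ref{lm:hkr} and flat base change, its
hypercohomology in degree $i$ equals
\[
     \bigoplus_{q-p=i}H^q(X^\tau,\Omega^p_{X^\tau}\otimes\cL)\otimes_R\hat R .
\]
A finite graded $R$-module with zero completion is zero, and the theorem follows.
\end{proof}

We return to the field $\BC$ and the notation of Section~\ref{sect:prelim}.

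\begin{cl}\label{cl:van}
Let $Q\subset G$ be a $\sigma$-stable parabolic subgroup and $\cL$ a globally generated line bundle on $G/Q$. Then
$H^q(Y(Q),\Omega^p\otimes\cL)=0$ for $q>p$. In particular, $\co_{Y(Q)}$ is acyclic.
\end{cl}
\begin{proof}
Identify $T^*(G/Q)$ with $G\times_Q\ut$ by means of the Killing form of $[\g,\g]$, and take $c=\zeta^{-1}$. Then
$\tau[g,x]=[\sigma(g),\zeta^{-1}\sigma(x)]$. The orbit $G_0/Q_0$ is complete. It is open in the smooth variety
$(G/Q)^\sigma$, as one sees on the tangent spaces. So it is a connected component of $(G/Q)^\sigma$. The $\tau$-fixed
vectors over the base point form the space $\ut_1$. Hence $Y(Q)$ is a connected component of $(T^*(G/Q))^\tau$, and
Theorem~\ref{thm:van} applies.
\end{proof}

\section{Polarisable orbits and $\BZ$-gradings}
\label{sect:pol}

We say that a nilpotent orbit $G_0{\cdot}e\subset\g_1$ is {\it polarisable\/} if $X_e=G_0{\cdot}\ut_1$ for some
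$\sigma$-stable parabolic subgroup $Q$. For $m=1$, these are the Richardson orbits.

\begin{thm}\label{thm:pol}
If $G_0{\cdot}e$ is polarisable, then $\wt X_e$ has rational singularities. This applies in each of the following cases:
\begin{itemize}
\item[\sf (i)] $\g_1(1)=0$, which holds, for instance, if $e$ is even;
\item[\sf (ii)] $X_e$ is an irreducible component of the null-cone of $\g_1$.
\end{itemize}
\end{thm}
\begin{proof}
The map $Y(Q)\to X_e$ lifts to a projective surjection $\pi:Y(Q)\to\wt X_e$. By Corollary~\ref{cl:van},
$R\pi_*\co=\pi_*\co$. This is a finite extension of the normal domain $\BC[\wt X_e]$, so the trace provides a left
inverse of the map $\co_{\wt X_e}\to R\pi_*\co$. By a theorem of Kov\'acs~\cite[Theorem\,1]{ko}, the existence of such a
left inverse, with $Y(Q)$ smooth, implies that $\wt X_e$ has rational singularities.

Now take $Q=Q(h)$, so that $\ut_1=\bigoplus_{i\ge1}\g_1(i)$. In case {\sf (i)}, we have $\ut_1=W_e$ and $Y(Q)=Y_e$. In
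case {\sf (ii)}, $G_0{\cdot}\ut_1$ is an irreducible subvariety of the null-cone that contains $X_e$, hence it equals $X_e$.
\end{proof}

Thus the normalisation of the null-cone of $\g_1$ has rational singularities for every periodic grading of every
semisimple Lie algebra.

\begin{thm}\label{thm:Z}
Let $\g=\bigoplus_{j\in\BZ}\g_j$ be a $\BZ$-graded semisimple Lie algebra. Then the normalisation of every
$G_0$-orbit closure in $\g_1$ has rational singularities. Moreover, $H^q(Y_e,\Omega^p)=0$ for $q>p$ and every nonzero
$e\in\g_1$.
\end{thm}
\begin{proof}
All elements of $\g_1$ are nilpotent. Let $z\in\g_0$ define the grading. It commutes with $h$, and we take $Q=Q(h-z)$.
The eigenvalue of $\ad(h-z)$ on $\g_j(i)$ is $i-j$. For $j=0$, this shows that $Q_0=P_0$. For $j=1$, the eigenvalue is
positive exactly when $i\ge2$, so $\ut_1=W_e$. Therefore $Y_e=Y(Q)$. It remains to apply Corollary~\ref{cl:van} and
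Lemma~\ref{lm:res}.
\end{proof}

For a periodic grading, there is no element $z$, and an orbit need not be polarisable. In Example~\ref{ex:sl3}, the only
$\sigma$-stable parabolic subgroups are $G$ and certain Borel subgroups. Hence the orbit of the fourth powers of linear
forms is not polarisable.

\section{Periodic gradings of the classical Lie algebras}
\label{sect:class}

Let $\g$ be a classical simple Lie algebra with tautological module $V$, and $A=\End(V)$. Replacing $\mathfrak{sl}(V)$ with
$\mathfrak{gl}(V)$ does not affect the varieties $X_e$ and $Y_e$, and we do so. Apart from triality, an automorphism
$\sigma$ of finite order is then of one of three kinds:
\begin{itemize}
\item[$(\mathfrak A)$] $\g=A$, and $\sigma$ is an automorphism of the associative algebra $A$;
\item[$(\mathfrak B)$] $\g=\{x\in A\mid x^\dagger=-x\}$, where $\dagger$ is the adjoint with respect to a symmetric or
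symplectic form, and $\sigma$ is the restriction of an automorphism of $A$ of finite order that commutes with $\dagger$;
\item[$(\mathfrak C)$] $\g=A$, and $\sigma(x)=-x^\dagger$ for an anti-automorphism $\dagger$ of $A$, not necessarily
involutive.
\end{itemize}
In every case, $\sigma$ is a linear map $A\to A$ of finite order $N$. Let $A_0$ be the algebra of fixed points of $\sigma$
in cases $(\mathfrak A)$ and $(\mathfrak B)$, and of $\sigma^2$ in case $(\mathfrak C)$. It is a semisimple associative algebra. We
may take $G_0=A_0^\times$ in case $(\mathfrak A)$. In the other cases, $\dagger$ is an involution on $A_0$, and we take for
$G_0$ the identity component of $\{g\in A_0^\times\mid g^\dagger g=1\}$.

We shall enlarge $\g$ so that $Y_e$, multiplied by an affine group, becomes an open subset of a variety $Y(Q')$. In the
language of cyclic quivers, we insert invertible arrows, which is a familiar device.

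\begin{thm}\label{thm:class}
Let $\g$ be $\mathfrak{sl}_n$, $\mathfrak{so}_n$, or $\mathfrak{sp}_{2n}$, with a periodic grading of one of the kinds
$(\mathfrak A)$--$(\mathfrak C)$. Then the normalisation of the closure of every nilpotent $G_0$-orbit in $\g_1$ has rational
singularities. Moreover, $H^q(Y_e,\Omega^p)=0$ for $q>p$ and every nonzero nilpotent $e\in\g_1$.
\end{thm}
\begin{proof}
{\sf (1)} {\it The larger algebra.} Choose a prime $k=2r+1$ that does not divide $2N$. Choose a root of unity $\eta$ such
that $\eta^k=\zeta$ and the order of $\eta$ is divisible by $k$. Let $A'=A\otimes\mathrm{Mat}_k$, with matrix units
$E_{a,b}$ indexed by $-r\le a,b\le r$. In cases $(\mathfrak A)$ and $(\mathfrak C)$, put $\g'=A'$. In case $(\mathfrak B)$, extend
$\dagger$ to $A'$ by $(x\otimes E_{a,b})^\dagger=x^\dagger\otimes E_{-b,-a}$, and let $\g'$ be the Lie algebra of skew elements;
it is again orthogonal or symplectic. Define
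\[
   \sigma'(x\otimes E_{a,b})=
   \begin{cases}
      \eta^{a-b}\,\sigma(x)\otimes E_{a,b} & \text{in cases } (\mathfrak A),(\mathfrak B),\\
      \eta^{a-b}\,\sigma(x)\otimes E_{-b,-a} & \text{in case } (\mathfrak C).
   \end{cases}
\]
This is an automorphism of $\g'$ of finite order, of the same kind as $\sigma$. Let $\g'_0$ and $\g'_1$ be its eigenspaces
for the eigenvalues $1$ and $\eta$.

Since $k$ is prime to $2N$, the eigenvalue $1$ involves only the blocks with $a\equiv b\pmod k$. Likewise, the eigenvalue
$\eta$ involves only the blocks with $a-b\equiv1\pmod k$. In case $(\mathfrak C)$, one sees this by looking at $(\sigma')^2$.
As $\zeta\eta^{-2r}=\eta$, we find that $\g'_1$ consists of the elements
\begin{equation}\label{eq:g1}
    \sum_{a=-r}^{r-1}u_a\otimes E_{a+1,a}+x\otimes E_{-r,r},\qquad u_a\in A_0,\quad x\in\g_1 ,
\end{equation}
subject to $u_{-a-1}=-u_a^\dagger$ in cases $(\mathfrak B)$ and $(\mathfrak C)$. The group $G'_0$ consists of the elements
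$\sum_a g_a\otimes E_{a,a}$ with $g_a\in A_0^\times$ and $g_0\in G_0$, subject to $g_{-a}=(g_a^\dagger)^{-1}$ in cases
$(\mathfrak B)$ and $(\mathfrak C)$. It acts by
\begin{equation}\label{eq:act}
    u_a\mapsto g_{a+1}u_ag_a^{-1},\qquad x\mapsto g_{-r}xg_r^{-1}.
\end{equation}
As independent coordinates we take all the $u_a$ in case $(\mathfrak A)$, and $u_0,\dots,u_{r-1}$ otherwise. If $s$ is
their number, then
\[
    \g'_1\simeq A_0^{\,s}\oplus\g_1,\qquad G'_0\simeq(A_0^\times)^s\times G_0 .
\]

{\sf (2)} {\it The parabolic subgroup.} Let $h\in\g_0\subset A_0$ be the characteristic of $e$, and put
\[
    y=h\otimes1+\frac1{2r}\sum_{a=-r}^r a\,(1\otimes E_{a,a})\in\g'_0,\qquad Q'=Q(y).
\]
Suppose that $v\in A$ and $[h,v]=iv$; here $i\in\BZ$. The eigenvalue of $\ad y$ equals
\[
    i\ \text{ on } v\otimes E_{a,a},\qquad i+\tfrac1{2r}\ \text{ on } v\otimes E_{a+1,a},\qquad
    i-1\ \text{ on } v\otimes E_{-r,r}.
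\]
Let $B\subset A_0$ be the sum of the non-negative eigenspaces of $\ad h$. It is a subalgebra, and $B^\times$ is the set of
its elements that are invertible in $A$. The above eigenvalues show that
\[
    \ut'_1\simeq B^s\oplus W_e,\qquad Q'_0\simeq(B^\times)^s\times P_0 .
\]

{\sf (3)} {\it An open subset of $Y(Q')$.} Let $Y^\circ\subset Y(Q')$ be the open subset where all the $u_a$
in~\eqref{eq:g1} are invertible. It is the complement of the zero set of a regular function, namely the pull-back of
$\prod_a\det u_a$ from $\g'_1$. So its cohomology is a localisation of that of $Y(Q')$. By Corollary~\ref{cl:van},
$H^q(Y^\circ,\Omega^p)=0$ for $q>p$.

We have $Y^\circ=G'_0\times_{Q'_0}\bigl((B^\times)^s\times W_e\bigr)$. By~\eqref{eq:act}, $Q'_0$ acts transitively on
$(B^\times)^s$. The stabiliser of $(1,\dots,1)$ is given by $g_a=g_0$ for all $a$. It is therefore $P_0$, embedded
diagonally, and it acts on $W_e$ in the usual way. Hence
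\[
    Y^\circ\simeq G'_0\times_{P_0}W_e\simeq G'_0\times_{G_0}Y_e\simeq(A_0^\times)^s\times Y_e .
\]
By the K\"unneth formula, $H^q(Y^\circ,\Omega^p)$ contains $\BC[(A_0^\times)^s]\otimes H^q(Y_e,\Omega^p)$ as a direct
summand. So $H^q(Y_e,\Omega^p)=0$ for $q>p$, and Lemma~\ref{lm:res} completes the proof.
\end{proof}

\begin{cl}\label{cl:sym}
For every classical symmetric pair $(\g,\g_0)$, the normalisation of the closure of every nilpotent $G_0$-orbit in $\g_1$
has rational singularities.
\end{cl}
\begin{proof}
Every involution of a classical simple Lie algebra is of one of the kinds $(\mathfrak A)$--$(\mathfrak C)$ in a suitable
matrix realisation.
\end{proof}

\begin{rmk}\label{rmk:open}
The study of a periodic grading reduces at once to simple $\g$. For a given $\g$, there are finitely many pairs
$(\g_0,\g_1)$ up to conjugacy, and each has finitely many nilpotent orbits. Thus our theorems leave finitely many cases
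undecided. They are the non-polarisable orbits for periodic gradings of the exceptional algebras and triality gradings of
$\mathfrak{so}_8$. We have no analogue of the algebra $\g'$ in these cases.
\end{rmk}

\section{Regular functions and other applications}
\label{sect:appl}

Let $W\subset\g_1$ be stable under a Borel subgroup $B_0\subset G_0$. Choose a maximal torus of $B_0$, with Weyl group
$\mathsf W_0$, and let $\rho_0$ be the half-sum of the roots of $B_0$. Write $V_\mu$ for the simple $G_0$-module with
highest weight $\mu$. If $\beta_1,\dots,\beta_l$ are the weights of $W$, counted with multiplicities, define $\mathcal P_W$ by
\[
    \prod_{i=1}^l(1-t\,e^{\beta_i})^{-1}=\sum_\nu\mathcal P_W(\nu;t)\,e^\nu .
\]
Following~\cite{p10}, consider the generalised Kostka--Foulkes polynomials
\[
    \mathsf m^\lambda_\mu(W;t)=\sum_{w\in\mathsf W_0}\det(w)\,\mathcal P_W\bigl(w(\mu+\rho_0)-\rho_0-\lambda;\,t\bigr).
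\]

\begin{thm}\label{thm:fun}
Let $\mu$ be a dominant weight of $G_0$.
\begin{itemize}
\item[\sf (i)] In each of the cases {\sf (I)}--{\sf (III)}, with $B_0\subset P_0$,
\[
    \sum_{d\ge0}\dim\Hom_{G_0}\bigl(V_\mu^*,\BC[\wt X_e]_d\bigr)\,t^d=\mathsf m^0_\mu(W_e;t).
\]
\item[\sf (ii)] For any periodic grading, let $Q\supset B_0$ be a $\sigma$-stable parabolic subgroup and $\lambda$ a
dominant character of $Q$. Then $\mathsf m^\lambda_\mu(\ut_1;t)$ has non-negative coefficients.
\end{itemize}
\end{thm}
\begin{proof}
By Bott's theorem, the coefficient of $t^d$ in $\mathsf m^\lambda_\mu(W;t)$ is the multiplicity of $V_\mu^*$ in the Euler
characteristic of the bundle on $G_0/B_0$ with fibre $\mathcal S^d(W^*)\otimes\BC_{-\lambda}$. In both parts, this bundle comes
from $G_0/P_0$ or $G_0/Q_0$, and the cohomology can be computed there. In {\sf (i)}, the higher cohomology vanishes by
Lemma~\ref{lm:res}, and $H^0(Y_e,\co)=\BC[\wt X_e]$. In {\sf (ii)}, it vanishes by Corollary~\ref{cl:van}.
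\end{proof}

If the boundary of $G_0{\cdot}e$ has codimension at least two in $X_e$, then $\BC[\wt X_e]=\BC[G_0{\cdot}e]$, and part {\sf (i)}
describes the functions on the orbit itself.

\begin{ex}
Let $\sigma$ be the principal inner involution of~\cite[Section\,4]{p21}, so that $\g_1$ is spanned by the root spaces of
odd height. For a regular nilpotent $e\in\g_1$, the weights of $W_e$ are the positive roots of odd height, and $W_e=\ut_1$
for a Borel subgroup $Q$. Hence the polynomials $\mathsf m^\lambda_\mu$ built from these roots are non-negative for all
dominant weights $\lambda$ of $G$. For $\lambda=0$, they describe the normalisation of a component of the null-cone.
\end{ex}

Let $\xi$ be the vector bundle on $G_0/P_0$ with fibre $(\g_1/W_e)^*$.

\begin{cl}\label{cl:normal}
In each of the cases {\sf (I)}--{\sf (III)}, the minimal free resolution of $\BC[\wt X_e]$ over $\BC[\g_1]$ has the terms
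\[
    F_i=\bigoplus_{j\ge0}H^j(G_0/P_0,\wedge^{i+j}\xi)\otimes\BC[\g_1](-i-j),\qquad 0\le i\le\operatorname{codim}X_e .
\]
The variety $X_e$ is normal if and only if $H^j(G_0/P_0,\wedge^j\xi)=0$ for all $j>0$. If it is normal, then it is
Cohen--Macaulay.
\end{cl}
\begin{proof}
By~\cite[Theorems\,5.1.2 and 5.1.3]{we}, the $F_i$ form a minimal complex whose homology is the cohomology of $\co_{Y_e}$. We
have shown that this cohomology is $\BC[\wt X_e]$, in degree zero, and that this ring is Cohen--Macaulay. Finally, $X_e$ is
normal exactly when $\BC[\wt X_e]$ is generated by $1$, that is, when $F_0=\BC[\g_1]$.
\end{proof}

Our last application concerns flag varieties. Brion~\cite{bri} proved that the orbit closures of a spherical subgroup have
rational singularities under a multiplicity-freeness assumption. For $O_n\subset GL_n$, this assumption fails, and the
orbit closures need not be normal~\cite{pin}.

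\begin{cl}\label{cl:flag}
The normalisation of every $O_n$-orbit closure in the flag variety of $GL_n$ has rational singularities.
\end{cl}
\begin{proof}
Let $\dim V_i=i$ for $1\le i\le n$, and $\g=\mathfrak{sp}\bigl(\bigoplus_i(V_i\oplus V_i^*)\bigr)$. Place $V_i$ in degree
$i-n-\frac12$ and $V_i^*$ in the opposite degree. This defines a $\BZ$-grading of $\g$ with
\[
    G_0=\prod_{i=1}^nGL(V_i),\qquad \g_1=\bigoplus_{i=1}^{n-1}\Hom(V_i,V_{i+1})\oplus\mathcal S^2V_n^* .
\]
Let $U\subset\g_1$ be the open set where the linear maps are injective and the quadratic form is non-degenerate. It is a
principal $\prod_{i<n}GL(V_i)$-bundle over $\mathrm{Fl}(V_n)\times GL_n/O_n\simeq GL_n\times_{O_n}\mathrm{Fl}(V_n)$. So the
$G_0$-orbit closures in $U$ correspond to the $O_n$-orbit closures in $\mathrm{Fl}(V_n)$, and corresponding closures are
smoothly equivalent. Normalisation commutes with smooth base change, and rationality of singularities is local in the
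smooth topology. It remains to apply Theorem~\ref{thm:Z}.
\end{proof}

\end{document}
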